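\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\pk}{pk}
\DeclareMathOperator{\lpk}{lpk}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Dasc}{Dasc}
\DeclareMathOperator{\Ddes}{Ddes}
\DeclareMathOperator{\dasc}{dasc}
\DeclareMathOperator{\ddes}{ddes}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\ord}{ord}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\sm}{\mathsf{m}}

\title{Peaks, descents, and $q$-Eulerian polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
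Zhuang expressed the joint distribution of peaks and descents in terms of
Eulerian polynomials, and extended this identity to every set of permutations
invariant under the modified Foata--Strehl action. We prove a $q$-analogue for
Stanley's $q$-Eulerian polynomials and refine it to record the whole descent
set. The refinement is best possible: for each $q\neq0$, it gives all linear
relations satisfied by the inversion-weighted descent set distributions of
invariant sets. There are $2^{n-2}$ independent relations in length $n$, of
which Zhuang's theorem gives $\lfloor n^2/4\rfloor$ at $q=1$. We also prove a
converse. If a descent statistic refines the descent number and its
distribution comes from the Eulerian polynomials by a change of variables,
then it is equidistributed with an affine function of the length, peak number,
and descent number. Finally, no such identity with three independent descent
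statistics holds for all $n$, but we construct one that holds for all large $n$.
\end{abstract}

\noindent{\small\textbf{Keywords:} permutations, descent statistics, peaks,
inversions, $q$-Eulerian polynomials, modified Foata--Strehl action}

\tableofcontents

\section{Introduction}

Write $\fS_n$ for the set of permutations $\pi=\pi_1\cdots\pi_n$ of
$[n]=\{1,\dots,n\}$. An index $i\in[n-1]$ is a \emph{descent} of $\pi$ when
$\pi_i>\pi_{i+1}$, an index $1<i<n$ is a \emph{peak} when
$\pi_{i-1}<\pi_i>\pi_{i+1}$, and a pair $i<j$ is an \emph{inversion} when
$\pi_i>\pi_j$. These are counted by $\des(\pi)$, $\pk(\pi)$, and $\inv(\pi)$.
For instance, $\pi=73582146$ has descents $1$, $4$, and $5$, a single peak at
$4$, and $16$ inversions. For $n\geq1$, let
\[
A_n(t)\coloneqq\sum_{\pi\in\fS_n}t^{\des(\pi)+1}
\quad\text{and}\quad
A_n(q,t)\coloneqq\sum_{\pi\in\fS_n}q^{\inv(\pi)}t^{\des(\pi)+1}
\]
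be the \emph{Eulerian polynomial} and Stanley's \emph{$q$-Eulerian polynomial}
\cite{Stanley1976}. Both are taken to be $1$ when $n=0$.

A \emph{descent statistic} is a function of the length and the set of descents
of a permutation. Several of these have distributions that can be recovered
from the Eulerian polynomials.
\begin{itemize}
\item Stembridge \cite{Stembridge} gave such a formula for the peak number, and
Petersen \cite{Petersen} gave one for the left peak number. Br\"and\'en
\cite{Branden} showed that Stembridge's formula holds over each subset of
$\fS_n$ invariant under the modified Foata--Strehl action.

\item The main theorem of Zhuang \cite[Theorem 4.2]{Zhuang} treats peaks and
descents together. With
$P_n^{(\pk,\des)}(y,t)\coloneqq\sum_{\pi\in\fS_n}y^{\pk(\pi)+1}t^{\des(\pi)+1}$,
it states that
\begin{equation}\label{e-zhuang}
A_n(t)=\Big(\frac{1+yt}{1+y}\Big)^{n+1}
P_n^{(\pk,\des)}\Big(\frac{(1+y)^2t}{(y+t)(1+yt)},\frac{y+t}{1+yt}\Big)
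\end{equation}
for $n\geq1$. This also holds over invariant sets \cite[Theorem 5.1]{Zhuang},
and it has a counterpart for left peaks \cite[Theorem 4.7]{Zhuang}.

\item Han, Mao, and Zeng \cite{HMZ} found versions of Zhuang's formulas for
excedance statistics. Ji \cite{Ji} added left-to-right and right-to-left
minima, and Wang and Zhao \cite{WangZhao} treated ballot permutations. Gessel
and Zhuang treated cycle type \cite{GZ1} and statistics of the inverse
permutation \cite{GZ2}.
\end{itemize}
For the triple $(\inv,\pk,\des)$, there are $q$-exponential generating
functions due to Zhuang \cite[Theorem 4.3]{Zhuang}, Pan and Zeng
\cite{PanZeng}, and Dong, Lin, and Pan \cite{DLP}. Zhuang points out, however,
that his formulas have no counterpart in terms of $A_n(q,t)$.

We show that a counterpart exists once the substitution is allowed to vary with
the position of a letter. Let $\Dasc(\pi)$ and $\Ddes(\pi)$ be the sets of
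positions of double ascents and double descents of $\pi$, as defined in
Subsection 2.1. Then
\begin{equation}\label{e-intro}
A_n(q,t)=\sum_{\pi\in\fS_n}q^{\inv(\pi)}t^{\pk(\pi)+1}
\prod_{i\in\Dasc(\pi)}(1+zq^{i-1})\prod_{i\in\Ddes(\pi)}(t-zq^{i-1})
\end{equation}
for every $z$. The case $q=1$, $z=y(t-1)/(1+y)$ is \eqref{e-zhuang}. We prove
\eqref{e-intro} over every invariant set, and with enough further variables to
record the whole descent set (Theorem \ref{t-main}). We then show that no other
linear identity among descent classes holds for all invariant sets (Theorem
\ref{t-complete}).

For $\fS_n$ itself, one may also ask whether \eqref{e-zhuang} can be improved
by using more descent statistics while keeping $A_n$ on the left. It cannot if
one of the statistics is $\des$ (Theorem \ref{t-converse}), or if the identity
is to hold for all $n\geq1$ (Theorem \ref{t-small}). Without these conditions
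it can: we construct a three-variable refinement of \eqref{e-zhuang} for large
$n$ (Theorem \ref{t-three}).

Our identities are proved by decomposing orbits at their largest letter. The
converse uses the poles of the Eulerian generating function and a congruence in
prime lengths, and the three-variable identity comes from a packing argument.

Section 2 collects definitions and background. Section 3 contains the
$q$-analogues and the description of all linear relations. Section 4 deals with
arbitrary descent statistics. The appendix lists the statistics that we use.

\section{Permutations and descents}

\subsection{Descent sets, peaks, and inversions}

Everything in this subsection and the next applies to any word with distinct
integer letters. Let $\Des(\pi)$ be the set of descents of $\pi$. The
permutations in $\fS_n$ with descent set $S$ form a \emph{descent class}, whose
size we denote by $\beta(S)$. For $\Pi\subseteq\fS_n$, put
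\[
\beta_q(\Pi;S)\coloneqq\sum_{\pi\in\Pi,\ \Des(\pi)=S}q^{\inv(\pi)}.
\]

Set $\pi_0=\pi_{n+1}=\infty$. Each $i\in[n]$ then has exactly one of four
types. It is a peak, a \emph{valley} ($\pi_{i-1}>\pi_i<\pi_{i+1}$), a
\emph{double ascent} ($\pi_{i-1}<\pi_i<\pi_{i+1}$), or a \emph{double descent}
($\pi_{i-1}>\pi_i>\pi_{i+1}$). The sets $\Dasc(\pi)$ and $\Ddes(\pi)$ of the
last two types have sizes
\begin{equation}\label{e-sizes}
\dasc(\pi)=n-1-\des(\pi)-\pk(\pi),\qquad \ddes(\pi)=\des(\pi)-\pk(\pi).
\end{equation}

Let $r(i)$ be the number of peaks of $\pi$ to the left of position $i$. In
commuting variables $z,p,a_0,a_1,\dots,d_0,d_1,\dots$, define
\[
w_z(\pi)\coloneqq p^{\pk(\pi)}
\prod_{i\in\Dasc(\pi)}(a_{r(i)}+zq^{i-1})
\prod_{i\in\Ddes(\pi)}(d_{r(i)}-zq^{i-1}).
\]
For example,
\[
w_z(73582146)=p\,(d_0-z)(a_0+zq^2)(d_1-zq^4)(a_1+zq^6)(a_1+zq^7).
\]
For fixed $n$ this weight depends only on $S=\Des(\pi)$, so we also write
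$w_z(S)$.

If $\pi$ has $k$ peaks, then they cut the other positions into $k+1$ segments.
Each segment consists of some double descents, then one valley, then some
double ascents. The monomial $w_0(\pi)$ records all of these numbers. Hence
\emph{distinct subsets $S\subseteq[n-1]$ give distinct monomials $w_0(S)$}.

We use the standard notation $[n]_q$, $[n]_q!$, and $\binom nk_q$, together
with $\exp_q(x)=\sum_{n}x^n/[n]_q!$ and
$\Exp_q(x)=\sum_{n}q^{\binom n2}x^n/[n]_q!$. The $q$-binomial theorem and a
formula of Stanley \cite{Stanley1976} read, respectively,
\begin{align}
\Exp_q(zx)\exp_q(ux)&=\sum_{n\geq0}\frac{x^n}{[n]_q!}
\prod_{i=0}^{n-1}(u+zq^i),\label{e-qbin}\\
\sum_{n\geq0}A_n(q,t)\frac{x^n}{[n]_q!}&=\frac{1-t}{1-t\exp_q((1-t)x)}.
\label{e-stanley}
\end{align}

\subsection{The modified Foata--Strehl action}

Given a letter $x$ of $\pi$, consider the two maximal blocks of letters smaller
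than $x$ that are adjacent to $x$ on its left and on its right. If exactly one
block is nonempty, let $\varphi'_x(\pi)$ be the result of moving $x$ to the
other side of that block. Otherwise, let $\varphi'_x(\pi)=\pi$. These commuting
involutions generate the \emph{modified Foata--Strehl action}
\cite{Branden,FoataStrehl,SWG}. The words \emph{orbit} and \emph{invariant}
refer to this action unless we say otherwise.

\begin{lem}\label{l-orbits}
The orbits of words of length at least $2$ with largest letter $M$ are exactly
the sets
\[
\text{\upshape(a)}\ \ \{\,\sigma M,\ M\sigma\mid\sigma\in O'\,\}
\qquad\text{and}\qquad
\text{\upshape(b)}\ \ \{\,\sigma M\tau\mid\sigma\in O',\ \tau\in O''\,\},
\]
where $O'$ and $O''$ are orbits of nonempty words on disjoint sets of letters
smaller than $M$. The peak number is constant on each orbit.
\end{lem}

\begin{proof}
Write $\pi=\sigma M\tau$. For $x\neq M$, the two blocks adjacent to $x$ do not
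contain $M$, so $\varphi'_x$ acts within whichever of $\sigma$ and $\tau$
contains $x$. The map $\varphi'_M$ fixes $\pi$ if both $\sigma$ and $\tau$ are
nonempty, and otherwise moves $M$ to the opposite end. The letter $M$ sits at a
peak in case (b) only, so the last claim follows by induction.
\end{proof}

\subsection{Some facts about Eulerian polynomials}

Let $\gamma_{n,k}$ count the permutations in $\fS_n$ with $k$ peaks and no
double descents, and let
$G_n(s,p)\coloneqq\sum_k\gamma_{n,k}p^ks^{n-1-2k}$. The first few values are
\[
G_1=1,\quad G_2=s,\quad G_3=s^2+2p,\quad G_4=s^3+8sp,\quad
G_5=s^4+22s^2p+16p^2.
\]
It is classical \cite{CS,FSch,FoataStrehl} that
\begin{equation}\label{e-G}
\sum_{\pi\in\fS_n}a^{\dasc(\pi)}d^{\ddes(\pi)}p^{\pk(\pi)}=G_n(a+d,p).
\end{equation}
(This is also a special case of Theorem \ref{t-main} below.) In particular,
\begin{equation}\label{e-AG}
\lambda^nA_n(v)=\lambda v\,G_n(\lambda+\lambda v,\lambda^2v).
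\end{equation}
Since $2^n-n-1$ permutations in $\fS_n$ have one descent, we have
$\gamma_{n,1}=2^n-2n$.

\begin{lem}\label{l-poles}
Let $C,s,p,C',s',p'$ be complex numbers.
\begin{enumerate}
\item[\upshape(a)] If $p\neq0$, then the sequence $G_n(s,p)$ is unbounded. If
$(s,p)\neq(0,0)$, then it has infinitely many nonzero terms.
\item[\upshape(b)] If $C,p,C',p'$ are nonzero and $CG_n(s,p)=C'G_n(s',p')$ for
all large $n$, then $(C,s,p)=(C',s',p')$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $p\neq0$, and write $s=\xi+\eta$ and $p=\xi\eta$. By \eqref{e-AG}
and the case $q=1$ of \eqref{e-stanley},
\[
\sum_{n\geq1}G_n(s,p)\frac{x^n}{n!}
=\frac{e^{\xi x}-e^{\eta x}}{\xi e^{\eta x}-\eta e^{\xi x}},
\]
where the right side means $x/(1-\xi x)$ if $\xi=\eta$. In that case the only
pole is $1/\xi$. Otherwise the poles are the solutions of
$e^{(\xi-\eta)x}=\xi/\eta$. The function is never entire, which together with
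$G_n(s,0)=s^{n-1}$ proves (a).

In (b), the two generating functions differ by a polynomial, so they have the
same poles. A single pole determines $\xi=\eta$. An infinite progression of
poles determines $\xi-\eta$ up to sign, and after a choice of sign it
determines $\xi/\eta$. In both cases $\{\xi,\eta\}$ is determined. So
$(s,p)=(s',p')$, and then $C=C'$ by (a).
\end{proof}

\begin{lem}\label{l-gamma}
For $1\leq k\leq(n-1)/2$, the number $g_{n,k}\coloneqq\gamma_{n,k}/2^k$ is an
integer and is at least $2^{(n-3)/2}$.
\end{lem}

\begin{proof}
By \eqref{e-G}, there are $2^{n-1-k}g_{n,k}$ permutations in $\fS_n$ with $k$
peaks. Insert $n$ into a permutation in $\fS_{n-1}$ with $k$ peaks. This
preserves the peak number in $2k+2$ positions and raises it by one in the
others. We obtain the familiar recurrence
\[
g_{n,k}=(k+1)g_{n-1,k}+(n-2k)g_{n-1,k-1},\qquad g_{n,0}=1,
\]
which gives integrality. It also gives
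$g_{2k+1,k}=g_{2k,k-1}\geq k\,g_{2k-1,k-1}$. Therefore
$g_{n,k}\geq k!\,(k+1)^{n-1-2k}\geq2^{n-2-k}\geq2^{(n-3)/2}$.
\end{proof}

\section{Main results}

\subsection{Peaks, descents, and inversions}

For a set $\Pi$ of words of length $n$, define
\[
W_z(\Pi)\coloneqq\sum_{\pi\in\Pi}q^{\inv(\pi)}w_z(\pi).
\]
Thus $W_0(\Pi)$ encodes the joint distribution of $\Des$ and $\inv$ over $\Pi$.

\begin{thm}\label{t-main}
If $n\geq1$ and $\Pi\subseteq\fS_n$ is invariant, then $W_z(\Pi)=W_0(\Pi)$. In
particular,
\begin{equation}\label{e-main}
\sum_{\pi\in\Pi}q^{\inv(\pi)}t^{\des(\pi)+1}
=\sum_{\pi\in\Pi}q^{\inv(\pi)}t^{\pk(\pi)+1}
\prod_{i\in\Dasc(\pi)}(1+zq^{i-1})\prod_{i\in\Ddes(\pi)}(t-zq^{i-1}).
\end{equation}
\end{thm}

When $q=1$ and $z=y(t-1)/(1+y)$, the factors in the two products become
$(1+yt)/(1+y)$ and $(y+t)/(1+y)$. By \eqref{e-sizes}, equation \eqref{e-main}
is then \cite[Theorem 5.1]{Zhuang}, and for $\Pi=\fS_n$ it is \eqref{e-zhuang}.

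\begin{proof}
We show by induction on $n$ that $W_z(O)$ is independent of $z$ for each orbit
$O$. For $n=1$ we have $W_z(O)=1$.

Suppose that $O$ is as in Lemma \ref{l-orbits}(a) and that its words have $k$
peaks. In $\sigma M$, position $n$ is a double ascent and $M$ lies in no
inversion. In $M\sigma$, position $1$ is a double descent, $M$ lies in $n-1$
inversions, and $\sigma$ is shifted one place to the right. The letters of
$\sigma$ keep their types in both words. Hence
\[
W_z(O)=(a_k+zq^{n-1})W_z(O')+q^{n-1}(d_0-z)W_{qz}(O').
\]
By induction $W_z(O')=W_{qz}(O')=W_0(O')$. The terms in $z$ therefore cancel,
leaving
\begin{equation}\label{e-reca}
W_z(O)=(a_k+q^{n-1}d_0)W_0(O').
\end{equation}

Now suppose that $O$ is as in Lemma \ref{l-orbits}(b), where the words of $O'$
have length $m$ and have $j$ peaks. The letter $M$ sits at a peak, and the
letters of $\sigma$ and $\tau$ keep their types. Let $e$ be the number of
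inversions of $\sigma M\tau$ that lie within neither $\sigma$ nor $\tau$. It
depends only on the sets of letters in $\sigma$ and $\tau$, so it is constant
on $O$. If $\theta$ is the substitution raising the subscript of every $a_r$
and $d_r$ by one, then
\begin{equation}\label{e-recb}
W_z(O)=q^ep\,W_z(O')\;\theta^{j+1}\big(W_{q^{m+1}z}(O'')\big).
\end{equation}
This is independent of $z$ by induction.

For \eqref{e-main}, set $a_r=1$ and $d_r=p=t$ for all $r$, and multiply by $t$.
\end{proof}

Since the proof treats one orbit at a time, any statistic constant on orbits
can be recorded on both sides. The theorem applies, for example, to the
$231$-avoiding permutations and to the $r$-stack-sortable permutations, which
are invariant by \cite[Corollary 4.2]{Branden}.

\begin{cor}\label{c-ascent}
If $n\geq2$ and $\Pi\subseteq\fS_n$ is invariant, then
\[
W_0(\Pi)=\sum_{\pi\in\Pi,\ \pi_1<\pi_2}q^{\inv(\pi)}w_{d_0}(\pi).
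\]
So the distribution of $(\Des,\inv)$ over $\Pi$ is determined by its
distribution over the members of $\Pi$ that begin with an ascent.
\end{cor}

\begin{proof}
If $\pi_1>\pi_2$, then $w_z(\pi)$ has the factor $d_0-z$. Set $z=d_0$ in
Theorem \ref{t-main}.
\end{proof}

\subsection{All linear relations among descent classes}

Each monomial divisible by $z$ gives, through Theorem \ref{t-main}, a linear
relation among the numbers $\beta_q(\Pi;S)$. For example, when $n=5$ the
coefficient of $zpd_0$ gives
\[
q^4\beta_q(\Pi;\{1,3\})+q^2\beta_q(\Pi;\{1,4\})
=(1+q)\beta_q(\Pi;\{1,2,4\})+q^3\beta_q(\Pi;\{1,3,4\}).
\]
For $\Pi=\fS_5$ and $q=1$, this reads $16+11=2\cdot9+9$. The next theorem says
that such relations span all the linear relations that hold for every invariant
set.

\begin{thm}\label{t-complete}
Let $K$ be a field, let $q\in K$ be nonzero, and let $n\geq2$. For a function
$f$ from the subsets of $[n-1]$ to $K$, the following are equivalent:
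\begin{enumerate}
\item[\upshape(a)] $f$ is a $K$-linear combination of the functions
$S\mapsto\beta_q(\Pi;S)$ with $\Pi\subseteq\fS_n$ invariant;
\item[\upshape(b)] $\sum_Sf(S)w_z(S)$ is independent of $z$.
\end{enumerate}
These functions form a space of dimension $2^{n-2}$. Their values on the sets
not containing $1$ can be prescribed arbitrarily and determine all other values.
\end{thm}

There are thus exactly $2^{n-1}-2^{n-2}=2^{n-2}$ independent relations. By
comparison, \cite[Theorem 5.1]{Zhuang} amounts to saying that $\des-k$ is
binomially distributed over the members of $\Pi$ with $k$ peaks. That is
$\sum_k(n-1-2k)=\lfloor n^2/4\rfloor$ relations at $q=1$, which is fewer than
$2^{n-2}$ for every $n\geq5$.

\begin{proof}
Let $V$ and $U$ be the spaces defined by (a) and (b). Theorem \ref{t-main}
gives $V\subseteq U$. Suppose that $f\in U$ vanishes on all sets not containing
$1$. Setting $z=d_0$ shows that $\sum_Sf(S)w_0(S)=0$, so $f=0$. Restriction to
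the sets not containing $1$ is therefore injective on $U$, and
$\dim U\leq2^{n-2}$. All the claims will follow once we prove that
$\dim V\geq2^{n-2}$.

Identify $f$ with the polynomial $\sum_Sf(S)w_0(S)$. Then
$V=\bigoplus_kV_{n,k}$, where $V_{n,k}$ is spanned by the $W_0(O)$ for orbits
$O\subseteq\fS_n$ with $k$ peaks. We show by induction on $n\geq1$ that
$\dim V_{n,k}\geq\binom{n-1}{2k}$. By \eqref{e-reca}, every orbit of peakless
words of length $j$ has $W_0(O)=\psi_j(a_0,d_0)$, where
\[
\psi_j(a,d)\coloneqq\prod_{i=1}^{j-1}(a+q^id).
\]
This settles the case $k=0$, and hence the case $n=1$.

Let $n\geq2$ and $k\geq1$. By \eqref{e-reca} and \eqref{e-recb}, and because
$q\neq0$, the space $V_{n,k}$ contains
\begin{equation}\label{e-sum}
(a_k+q^{n-1}d_0)V_{n-1,k}+\sum_{j=1}^{n-2}p\,\psi_j(a_k,d_k)\,V_{n-1-j,k-1}.
\end{equation}
We claim that this sum is direct. In a relation among the summands, substitute
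$a_k=-q^{n-1}d_0$. The first summand disappears. The elements of
$V_{n-1-j,k-1}$ involve neither $a_k$ nor $d_k$, while
$\psi_j(-q^{n-1}d_0,d_k)$ has degree exactly $j-1$ in $d_k$. So every term
indexed by $j$ was zero, and then the first term was zero as well. It follows
from \eqref{e-sum} that
\[
\dim V_{n,k}\geq\binom{n-2}{2k}+\sum_{j=1}^{n-2}\binom{n-2-j}{2k-2}
=\binom{n-2}{2k}+\binom{n-2}{2k-1}=\binom{n-1}{2k}.
\]
Summing over $k$ gives $\dim V\geq2^{n-2}$.
\end{proof}

\subsection{Left peaks, descents, and inversions}

Change the left boundary value to $\pi_0=0$, keeping $\pi_{n+1}=\infty$. The
indices $i\in[n]$ with $\pi_{i-1}<\pi_i>\pi_{i+1}$ are now the \emph{left
peaks} of $\pi$, counted by $\lpk(\pi)$. Write $\Dasc'(\pi)$ and $\Ddes'(\pi)$
for the sets of double ascents and double descents under this convention.

\begin{thm}\label{t-left}
For $n\geq0$, we have
\begin{multline*}
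\sum_{k=0}^n\binom nk_qA_k(q,t)\prod_{i=0}^{n-k-1}(1-t+zq^i)\\
=\sum_{\pi\in\fS_n}q^{\inv(\pi)}t^{\lpk(\pi)}
\prod_{i\in\Dasc'(\pi)}(1+zq^{i-1})\prod_{i\in\Ddes'(\pi)}(t-zq^{i-1}).
\end{multline*}
\end{thm}

Taking $q=1$ and $z=y(t-1)/(1+y)$ and multiplying by $(1+y)^n$ gives
\cite[Theorem 4.7]{Zhuang}.

\begin{proof}
Let $u_z(\pi)$ be $w_z(\pi)$ evaluated at $a_r=1$ and $d_r=p=t$, with $u_z=1$
on the empty word. Let $q^{\inv(\pi)}u'_z(\pi)$ be the summand on the right
side of the theorem.

Put $c_i=1$ if $\pi_i<\pi_{i+1}$, and $c_i=t-zq^{i-1}$ otherwise. Position $i$
contributes to $u'_z(\pi)$ the factor $c_i$ if $\pi_{i-1}>\pi_i$, and the
factor $c_i+zq^{i-1}$ if $\pi_{i-1}<\pi_i$. The same rule computes $u_z(\pi)$
when $\pi_0=\infty$. Expand $u'_z(\pi)$ according to the number $k$ of
positions that precede the first choice of a term $c_i$. This gives
\[
u'_z(\pi)=\sum_{\substack{0\leq k\leq n\\ \pi_1<\cdots<\pi_k}}
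z^kq^{\binom k2}\,u_{q^kz}(\pi_{k+1}\cdots\pi_n).
\]

Fix $\sigma\in\fS_{n-k}$. The sum of $q^{\inv(\pi)}$ over the $\pi\in\fS_n$
whose first $k$ letters increase and whose other letters are ordered like
$\sigma$ is $\binom nk_qq^{\inv(\sigma)}$. By Theorem \ref{t-main}, the sum of
$q^{\inv(\sigma)}u_{q^kz}(\sigma)$ over all $\sigma$ is $A_{n-k}(q,t)/t$ when
$k<n$. Writing $\mathcal A$ for the series in \eqref{e-stanley}, we get
\[
\sum_{n\geq0}\sum_{\pi\in\fS_n}q^{\inv(\pi)}u'_z(\pi)\frac{x^n}{[n]_q!}
=\Exp_q(zx)\Big(1+\frac{\mathcal A-1}{t}\Big)
=\Exp_q(zx)\exp_q((1-t)x)\,\mathcal A.
\]
Now apply \eqref{e-qbin} and compare coefficients.
\end{proof}

\subsection{A remark: substitutions that ignore positions}

One might hope for a $q$-analogue of \eqref{e-zhuang} that is an ordinary
change of variables. The next result rules this out, which makes Zhuang's
observation precise.

\begin{prop}\label{p-no}
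Let $q$ be a complex number other than $0$ and $\pm1$. There are no algebraic
functions $c,\lambda,v$ of $y$ and $t$ such that
\[
\sum_{\pi\in\fS_n}q^{\inv(\pi)}y^{\pk(\pi)}t^{\des(\pi)}=c\lambda^nA_n(q,v)
\qquad\text{for }1\leq n\leq4.
\]
\end{prop}

\begin{proof}
Let $Q_n(a,d,p)$ be $W_0(\fS_n)$ with all $a_r=a$ and all $d_r=d$. The case
$n=1$ of the identity forces $c\lambda v=1$. The other cases then say that
$Q_n(1,t,yt)=Q_n(\lambda,\lambda v,\lambda^2v)$. Splitting at the largest
letter gives
\[
Q_2=a+qd,\quad Q_3=(a+q^2d)Q_2+q[2]_qp,\quad
Q_4=(a+q^3d)Q_3+q[2]_q[3]_qpQ_2.
\]
Eliminating $a$ and $p$, we find that
\[
Q_4-Q_2Q_3-[3]_qQ_2(Q_3-Q_2^2)=q(q-1)\,d\,\big([2]_qQ_3-[3]_qQ_2^2\big).
\]
At $(a,d,p)=(1,t,yt)$ the last factor depends on $y$, so it is nonzero. Hence
the values of $Q_2,Q_3,Q_4$ determine $d$, then $a$, and then $p$. Thus
$(1,t,yt)=(\lambda,\lambda v,\lambda^2v)$, which gives the contradiction $y=1$.
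\end{proof}

\section{Other descent statistics}

We now return to $q=1$ and $\Pi=\fS_n$. Given integer-valued descent statistics
$\st_1,\dots,\st_l$, we call
$\omega(\pi)=x_1^{\st_1(\pi)}\cdots x_l^{\st_l(\pi)}$ a \emph{descent weight}
and put $P_n^\omega\coloneqq\sum_{\pi\in\fS_n}\omega(\pi)$. In this section,
\emph{monomial} means a Laurent monomial with coefficient $1$.

Let $n_0\geq1$. We say that $\omega$ has an \emph{Eulerian formula} for
$n\geq n_0$ if there are $c,\lambda,v$, algebraic over
$\mathbb Q(x_1,\dots,x_l)$, with $P_n^\omega=c\lambda^nA_n(v)$ for all
$n\geq n_0$. This is the shape of \eqref{e-zhuang} once it is solved for
$P_n^{(\pk,\des)}$. By \eqref{e-AG}, the condition is equivalent to
\begin{equation}\label{e-CG}
P_n^\omega=C\,G_n(s,p)\qquad(n\geq n_0)
\end{equation}
for some algebraic $C,s,p$ with $Cp\neq0$.

We say that $\omega$ is of \emph{peak--descent type} for $n\geq n_0$ if there
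are monomials $\sm_0,\dots,\sm_3$ with
\[
P_n^\omega=\sm_0\sm_1^n\sum_{\pi\in\fS_n}\sm_2^{\pk(\pi)}\sm_3^{\des(\pi)}
\qquad(n\geq n_0).
\]
In other words, $(\st_1,\dots,\st_l)$ is equidistributed with an affine
function of $(n,\pk,\des)$. Dividing $\omega$ on each $\fS_n$ by
$\sm_0\sm_1^n$ affects neither property. We call this \emph{normalizing}.

\subsection{Refinements of the descent number}

\begin{thm}\label{t-converse}
Let $\st_1,\dots,\st_l$ be any integer-valued descent statistics, and let
$\omega=x_1^{\st_1}\cdots x_l^{\st_l}t^{\des}$. Then $\omega$ has an Eulerian
formula for $n\geq n_0$ if and only if it is of peak--descent type for
$n\geq n_0$.
\end{thm}

The ``if'' direction is Zhuang's theorem.

\begin{proof}
Assume \eqref{e-CG}, and let $K=\mathbb Q(x_1,\dots,x_l)$. The algebraic
closure of $K(t)$ embeds in $\mathbb C$. So Lemma \ref{l-poles}(b) shows that
$C,s,p$ are fixed by all of its automorphisms over $K(t)$, and hence
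$C,s,p\in K(t)$. Now identify $x_1,\dots,x_l$ with algebraically independent
complex numbers of modulus $1$. Then $C,s,p$ become complex rational functions
of $t$.

We first find their shape. For $\tau\in\mathbb C\cup\{\infty\}$, let
$\ord_\tau$ denote the order of vanishing at $\tau$, and let
$\mu_\tau=\min(\ord_\tau s,\frac12\ord_\tau p)$. If $u$ is a local parameter at
$\tau$, then
\[
G_n(s,p)=u^{(n-1)\mu_\tau}G_n(u^{-\mu_\tau}s,\,u^{-2\mu_\tau}p).
\]
The last two arguments have finite limits at $\tau$, not both zero. By Lemma
\ref{l-poles}(a),
\begin{equation}\label{e-ord}
\ord_\tau P_n^\omega=\ord_\tau C+(n-1)\mu_\tau
\qquad\text{for infinitely many }n.
\end{equation}
Now $P_n^\omega$ is a polynomial in $t$ of degree $n-1$, and its constant and
leading coefficients are monomials. So \eqref{e-ord} gives $\mu_\tau\geq0$ for
finite $\tau$, as well as $\mu_0=0$, $\mu_\infty=-1$, and
$\ord_0C=\ord_\infty C=0$. Consequently
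\[
s=s_0+s_1t\quad\text{and}\quad p=p_0+p_1t+p_2t^2
\qquad\text{with }s_i,p_i\in K.
\]

For $n\geq n_0$, the constant and leading coefficients of $P_n^\omega$ are
$C(0)G_n(s_0,p_0)$ and $C(\infty)G_n(s_1,p_2)$. They have modulus $1$, so
$p_0=p_2=0$ by Lemma \ref{l-poles}(a). Comparing consecutive values of $n$
shows that $s_0$, $s_1$, and $C(0)$ are monomials. Since $p=p_1t\neq0$, we have
$\mu_\tau=0$ for every finite $\tau$. By \eqref{e-ord}, $C$ has no poles and is
therefore constant. After normalizing, we may assume that
\begin{equation}\label{e-shape}
P_n^\omega=G_n(1+s_1t,\,p_1t)\qquad(n\geq n_0).
\end{equation}

It remains to prove that $p_1$ is a monomial. The descent class of $\{j\}$ has
$\binom nj-1$ members, all of one weight $\sm_{n,j}t$. The coefficient of $t$
in \eqref{e-shape} gives
\begin{equation}\label{e-level}
\sum_{j=1}^{n-1}\Big(\binom nj-1\Big)\sm_{n,j}=(n-1)s_1+(2^n-2n)p_1.
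\end{equation}
Thus $p_1$ is a Laurent polynomial in $x_1,\dots,x_l$ whose coefficients are
rational and sum to $1$. If $\rho$ is one of these coefficients, then for all
large $n$ the number $(2^n-2n)\rho$ is an integer that is at least $-(n-1)$.
Hence $\rho\geq0$. Also, $2^n-2n$ is not divisible by $4$ for odd $n\geq3$, and
it is not divisible by any odd prime dividing $n$. Hence $2\rho$ is an integer.
It follows that $p_1=(\sm+\sm')/2$ for two monomials $\sm$ and $\sm'$.

Suppose that $\sm\neq\sm'$. We may assume that $\sm\neq s_1$. Let $n$ be a
large prime, and let $J=\{\,j\mid\sm_{n,j}=\sm\,\}$. The coefficient of $\sm$
in \eqref{e-level} gives
\[
\sum_{j\in J}\Big(\binom nj-1\Big)=2^{n-1}-n.
\]
Modulo $n$ this says that $-|J|\equiv1$, so $J=[n-1]$. But then the left side
is $2^n-n-1$, a contradiction. So $p_1$ is a monomial, and \eqref{e-G} turns
\eqref{e-shape} into
$P_n^\omega=\sum_{\pi\in\fS_n}(p_1/s_1)^{\pk(\pi)}(s_1t)^{\des(\pi)}$.
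\end{proof}

\subsection{Identities valid in every length}

We now drop the assumption that $\des$ is one of the statistics. Call $\omega$
\emph{univariate} if it can be normalized so that its values on nonempty
permutations are powers of one monomial. The number of up-down runs gives a
univariate weight with an Eulerian formula \cite[Theorem 4.13]{Zhuang}. We do
not classify the univariate examples.

\begin{thm}\label{t-small}
Suppose that a descent weight $\omega$ has an Eulerian formula for $n\geq1$.
Then $\omega$ is univariate, or is of peak--descent type, or can be normalized
so that
\[
P_n^\omega=\sum_{\pi\in\fS_n}\Big(\frac{\sm+\sm'}{2}\Big)^{\pk(\pi)}
\qquad(n\geq1)
\]
for monomials $\sm,\sm'$. In every case, the normalized weights of nonempty
permutations generate a group of rank at most two.
\end{thm}

\begin{proof}
Normalize so that $\omega(1)=\omega(12)=1$, and write $t=\omega(21)$ and
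$P_n=P_n^\omega$. In \eqref{e-CG} we then have $C=1$, $s=1+t$, and
$2p=P_3-s^2$. Therefore
\[
P_4=s(4P_3-3s^2)\qquad\text{and}\qquad P_5=4P_3^2+3s^2P_3-6s^4.
\]

Suppose first that $t=1$. Since $P_4=8(P_3-3)$ has nonnegative coefficients, we
have $P_3=3+X$, where $X$ is a sum of three monomials. Then
$P_5=4X^2+36X-24$. If $X$ had constant term $0$, then $X^2$ would have constant
term at most $4$, and $P_5$ would have a negative coefficient. So
$P_3=4+\sm+\sm'$ and $p=(\sm+\sm')/2$. By \eqref{e-G}, this is the third
alternative.

Now suppose that $t\neq1$ and that $\omega$ is not univariate. Every $P_n$ is a
polynomial in $s$ and $P_3$, so $t$ and the monomials of $P_3$ generate a
noncyclic group. Write $P_3=\sum_{j\in\mathbb Z}b_jt^j+R$, where $R\neq0$
contains no power of $t$. Then $\sum_jb_j\leq5$. The coefficients of
$1,t,t^2,t^3$ in $P_4$ are
\begin{equation}\label{e-four}
4(b_{-1}+b_0)-3,\quad4(b_0+b_1)-9,\quad4(b_1+b_2)-9,\quad4(b_2+b_3)-3.
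\end{equation}
The coefficients of $P_n$ arise by grouping descent classes, whose sizes are as
follows.
\[
\begin{array}{c|l}
n=3&1,1,2,2\\
n=4&1,1,3,3,3,3,5,5\\
n=5&1,1,4,4,4,4,6,6,9,9,9,9,11,11,16,16
\end{array}
\]

If $\sum_jb_j\leq4$, then the nonnegativity of \eqref{e-four} forces
$\sum_jb_jt^j=1+2t+t^2$. Since $P_3$ has at most two odd coefficients,
$R=2\sm$ for a monomial $\sm$. Then $p=\sm$, and $\omega$ is of peak--descent
type.

If $\sum_jb_j=5$, then $R=\sm$ is a monomial multiplicatively independent of
$t$. The terms $4\sm$ and $4\sm t$ of $P_4$ use up classes of sizes $1,1,3,3$.
The numbers \eqref{e-four} are congruent to $1,3,3,1$ modulo $4$, so they must
be $5,3,3,5$, and $P_4$ has no further terms. This gives $P_3=2+t+2t^2+\sm$.
The coefficients of $t$, $t^3$, and $\sm t$ in $P_5$ are then $7$, $7$, and
$14$. The first two use up the classes of sizes $1,1,6,6$, and $14$ is not a
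sum of the remaining sizes. So this case does not occur.
\end{proof}

\subsection{An identity in three variables}

The last two theorems suggest that \eqref{e-zhuang} has no refinement at all by
descent statistics. This is false.

\begin{thm}\label{t-three}
There are descent statistics $\st_1,\st_2,\st_3$ such that, for all
sufficiently large $n$,
\[
\sum_{\pi\in\fS_n}x_1^{\st_1(\pi)}x_2^{\st_2(\pi)}t^{\st_3(\pi)}
=G_n\Big(1+t,\frac{(x_1+x_2)t}{2}\Big)=\frac{\lambda^{n-1}}{v}A_n(v),
\]
where $\lambda(1+v)=1+t$ and $2\lambda^2v=(x_1+x_2)t$.
\end{thm}

Setting $x_1=x_2$ shows that $(\st_1+\st_2,\st_3)$ is equidistributed with
$(\pk,\des)$, and the identity becomes \eqref{e-zhuang}. So in Theorem
\ref{t-converse} one cannot replace $\des$ by a descent statistic
equidistributed with it. Likewise, in Theorem \ref{t-small} one cannot replace
``$n\geq1$'' by ``large $n$''.

Our statistics come from a greedy algorithm, and we do not have a simple
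description of them. The following lemma carries out the construction. Its use
of a small reserve to correct a greedy packing follows the absorption method of
R\"odl, Ruci\'nski, and Szemer\'edi \cite{RRS}.

\begin{lem}\label{l-pack}
Let $n$ be sufficiently large. Let $N_1,\dots,N_r$ be integers with
$r\leq n^3$, $N_i\geq2^{n/3}$, and $\sum_iN_i=n!-2^{n-1}$. Then the descent
classes of $\fS_n$ having at least one peak can be distributed among $r$ boxes
so that box $i$ receives exactly $N_i$ permutations.
\end{lem}

\begin{proof}
The peakless classes are those of the $n$ sets $[j]$ with $0\leq j<n$. They
contain $2^{n-1}$ permutations in all, so the totals agree. Let
$h=\lceil6\log_2n\rceil$ and $m=4h$.

\emph{Step 1: the reserve.} Call the sets $\{i-1,i,i+1\}$ with
$i=3,6,\dots,3h$ \emph{windows}. Suppose that $S$ is disjoint from the window
centered at $i$, and consider the permutations whose descent set agrees with
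$S$ outside this window. Exchanging $\pi_i$ and $\pi_{i+1}$ is an involution on
them that toggles the descent at $i$. Therefore
\[
\beta(S)=\sum_T\pm\,\beta(S\cup T),
\]
where $T$ runs over the nonempty subsets of the window, and the sign is
positive exactly when $i\in T$.

Let $S_0=\varnothing$ and $S_j=\{n-j\}$ for $1\leq j\leq2m$, and put
$b_j=\beta(S_j)$. Let $U$ be a nonempty set of windows. Applying the relation
once for each window in $U$ writes $b_j$ as a signed sum of the numbers
$\beta(S_j\cup T)$. Here $T$ runs over the subsets of $\bigcup U$ that meet
every window in $U$. Call this collection of classes a \emph{switch} of value
$b_j$. It has a positive part and a negative part, and the positive part
contains $b_j$ more permutations than the negative part.

Different pairs $(j,U)$ give disjoint switches, so there are
$2^h-1\geq n^4$ switches for each $j$. A descent set in a switch is nonempty
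and does not contain $1$, so its class has a peak.

Assign to each box $i<r$ its own $n$ switches for each $j$. Place their
negative parts in box $i$ and their positive parts in box $r$. A permutation in
a switch is determined by its first $m$ and last $2m$ letters. So we have
placed at most $n^{3m}<2^{n/3}$ permutations, and no box overflows.

We have $b_0=1$ and $b_j=\binom nj-1$ for $j\geq1$. Thus $b_{j+1}\leq nb_j$ and
$b_{2m}\geq n^m$. Hence every integer in $[0,n^m]$ has the form $\sum_jc_jb_j$
with integers $0\leq c_j\leq n$. By exchanging the two parts of suitable
switches, we can later raise the content of each box $i<r$ by any such integer,
affecting only that box and box $r$.

\emph{Step 2: greedy packing.} Go through the unplaced classes having a peak in
weakly decreasing order of size, and put each into any box with room for it. If
all of them fit, we are done. Otherwise, stop at the first class that fits
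nowhere, and let it have descent set $S$ and size $X$. Every box is short by
less than $X$, so fewer than $n^3X$ permutations having a peak are unplaced.

We claim that $X<n^m$. Suppose not. For $m\leq j\leq n$, let $\Gamma_j$ be the
set of permutations whose descent set agrees with $S$ on $\{m+1,\dots,j-1\}$
and has no element greater than $j$. This is a union of descent classes, and
$|\Gamma_m|\leq n^m\leq X$. Sorting the letters in positions $j+1,\dots,n$ maps
$\Gamma_{j+1}$ into $\Gamma_j$ and is at most $n$-to-one. So
$|\Gamma_{j+1}|\leq n|\Gamma_j|$.

The transpositions of positions $(1,2),(3,4),\dots,(m-1,m)$ generate a group of
order $2^{m/2}\geq n^{12}$ that acts freely on $\Gamma_j$. Each orbit of this
group meets a descent class at most once. So each class in $\Gamma_j$ has at
most $n^{-12}|\Gamma_j|$ members. Moreover, exactly half of the members of
$\Gamma_j$ have a descent at $1$.

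Since $\Gamma_n$ contains the class of $S$, we have $|\Gamma_n|\geq n^{12}X$.
Hence some $j$ satisfies $n^4X\leq|\Gamma_j|\leq n^5X$. Every class in this
$\Gamma_j$ is smaller than $X$, so it has not yet been reached. The classes
with a descent at $1$ lie in no switch, and at most $n$ of them are peakless.
So at least $n^4X/2-nX>n^3X$ permutations having a peak are unplaced. This
contradiction proves the claim.

\emph{Step 3: correction.} Every box is now short by less than $n^m$. Put all
unplaced classes having a peak into box $r$, and use the switches to bring each
box $i<r$ to exactly $N_i$. Box $r$ then contains $N_r$ permutations, because
the totals agree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-three}]
The second equality is \eqref{e-AG}. The coefficient of
$x_1^ix_2^{k-i}t^{k+j}$ in the middle expression is
\[
g_{n,k}\binom ki\binom{n-1-2k}{j}.
\]
For $k=0$ this is $\binom{n-1}j$, the size of the peakless class with descent
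set $[j]$. Give that class the value $(\st_1,\st_2,\st_3)=(0,0,j)$.

There are at most $n^3$ nonzero coefficients with $k\geq1$, and they sum to
$n!-2^{n-1}$. By Lemma \ref{l-gamma}, they are integers and are at least
$2^{(n-3)/2}\geq2^{n/3}$ for $n\geq9$. Apply Lemma \ref{l-pack} with one box
for each of them. Give the classes in the box of $x_1^ix_2^{k-i}t^{k+j}$ the
value $(i,k-i,k+j)$. For the finitely many remaining $n$, define the statistics
to be $0$.
\end{proof}

\appendix
\section{Table of statistics}

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|l|}
\hline
Statistic & Definition & Results\\
\hline
$(\inv,\pk,\des)$ & \S1 & Theorem \ref{t-main}; Proposition \ref{p-no}\\
\hline
$(\Des,\inv)$ & \S2.1 & Theorems \ref{t-main}, \ref{t-complete};
Corollary \ref{c-ascent}\\
\hline
$(\inv,\lpk,\des)$ & \S3.3 & Theorem \ref{t-left}\\
\hline
$(\pk,\des)$ & \S1 & Theorems \ref{t-converse}, \ref{t-small}\\
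\hline
$(\st_1,\st_2,\st_3)$ & \S4.3 & Theorem \ref{t-three}\\
\hline
\end{tabular}
\end{center}

\end{document}
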